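# BOUNDARY CROSSING PROBABILITIES OF ASYMPTOTICALLY GAUSSIAN RANDOM FIELDS FOR ARBITRARY BOUNDARIES, AND A COMPLETE INTEGRAL TEST FOR SUMS WITH MULTIDIMENSIONAL INDICES

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give one asymptotic formula for the probability that an asymptotically Gaussian random field crosses a high boundary. It holds uniformly over all boundaries and all subsets of the domain, under conditions on the field that are necessary as well as sufficient. We also obtain a Kolmogorov–Erdős–Feller test that decides the class of every boundary, monotone or not, for sums of i.i.d. random variables with $d\ge2$ indices, under the best possible moment condition.

## 1. Introduction

This paper studies high-level boundary crossings when nothing is assumed about the shape of the boundary. Chan and Lai [4] introduced a class of asymptotically Gaussian fields $X_c$ on $\mathbf R^d$. Their Theorem 2.8 is the approximation

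$$P\{X_c(t)>b(t)\text{ for some }t\in D_c\}\sim\int_{D_c}\psi(b(t))\,\Delta_{b(t)}^{-d}H(t)\,dt.\tag{1.1}$$

Here $\psi(z)=(2\pi z^2)^{-1/2}e^{-z^2/2}$, $\Delta_z$ is the size of an excursion above $z$, and $H(t)$ is a Pickands constant. The formula needs $b$ to be nearly constant over many excursion lengths and the edge of $D_c$ to be negligible. Otherwise the answer changes, and even for Gaussian fields it has been worked out case by case [11, 13, 15].

We replace the integrand of (1.1) by the expected supremum of $\psi(b)$ against a random kernel. The resulting approximation holds for every boundary. Theorem 2.2 characterizes the fields for which it does so.

Chan and Lai also gave an upper and lower class test for sums with multidimensional indices ([4], Theorem 3.2). It assumes a third moment and a monotone boundary. It uses different series for the two classes, which leaves some boundaries undecided. Theorem 3.1 removes all three limitations.

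Section 2 states the results on random fields and compares them with earlier work. Section 3 states and proves the integral test. Section 4 proves the results of Section 2.

## 2. Basic results and discussion

Let $\|\cdot\|$ be the maximum norm, $v$ volume, and $[D]_\delta$ the $\delta$-neighborhood of $D$. Put $\psi(\infty)=0$. A set is *$r$-separated* if its points are at mutual distances at least $r$. The letter $C$ denotes positive constants that may change from line to line.

Fix $\kappa,\eta>0$. Let $\mathcal V$ be the class of variance functions $\sigma^2$ of continuous centered Gaussian fields $G$ on $\mathbf R^d$ with stationary increments and $G(0)=0$, such that

$$\sigma^2(u)\le\kappa\|u\|^\eta\quad(\|u\|\le1),\qquad \sigma^2(u)\ge\|u\|^\eta/\kappa\quad(\|u\|\ge1).$$

Since $\sigma$ is subadditive, $\mathcal V$ is compact under locally uniform convergence. Define

$$W(u)=G(u)-\sigma^2(u)/2,\qquad \omega(u)=e^{W(u)}\Big/\int_{\mathbf R^d}e^{W(s)}\,ds .$$

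Let $X_c$ be a random field on $U_c=[D_c]_\delta$, with $\delta>0$ fixed, whose suprema over cubes of the form $t+\Delta[0,a]^d$ are measurable. Here $\Delta=\Delta_c$ is an invertible matrix that tends to $0$ as $c\to\infty$. Write $|\Delta|$ for its absolute determinant and assume

$$\log\{v(U_c)/|\Delta|\}=O(c).$$

Let $t\mapsto\sigma_t^2$ be a uniformly continuous map from $\bigcup_cU_c$ to $\mathcal V$. It defines $W_t$, $\omega_t$ and $H(t)=E\sup_u\omega_t(u)$. In [4], $\Delta$ is a multiple of the identity and $\sigma_t^2$ is homogeneous of some degree $\alpha\le2$.

Put $D_c^A=D_c+\Delta[-A,A]^d$. Let $\mathcal B_c(A)$ consist of **all** functions $b:\mathbf R^d\to(0,\infty]$ such that $b=\infty$ outside $D_c^A$ and $|\inf b-c|\le A$. Allowing infinite values includes arbitrary subsets of $D_c$ as index sets. Define

$$P_c(b)=P\{X_c(t)>b(t)\text{ for some }t\},$$

$$\Lambda_c(b)=\frac1{|\Delta|}\int_{U_c}E\Big[\sup_{u\in\mathbf R^d}\omega_t(u)\,\psi(b(t+\Delta u))\Big]dt.\tag{2.1}$$

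If the crossing event is not measurable, either inner or outer probability may be used. The approximation to be studied is

$$\lim_{c\to\infty}\ \sup_{b\in\mathcal B_c(A)}\Big|\frac{P_c(b)}{\Lambda_c(b)}-1\Big|=0\qquad\text{for every }A>0.\tag{2.2}$$

### 2.1. Gaussian random fields

**Theorem 2.1.** *Let $X_c$ be continuous, centered and Gaussian, with unit variance and correlation $\rho_c$. Put $\Gamma_c(t,u)=2c^2[1-\rho_c(t,t+\Delta u)]$ for $t,t+\Delta u\in U_c$. Suppose that $\Gamma_c(t,u)-\sigma_t^2(u)\to0$ uniformly in $t$ and bounded $u$, and that*

$$\Gamma_c(t,u)\le\kappa\|u\|^\eta\quad(\|u\|\le1),\qquad\Gamma_c(t,u)\ge(\log\|u\|)^2/\kappa\quad(\|u\|\ge1).$$

*Then (2.2) holds.*

By Potter's bounds, this covers the locally stationary fields of [4], (2.7), on a compact set where distinct points have correlation less than one. A field $\tau(t)X(t)+g(t)$ at level $w$ corresponds to $b=(w-g)/\tau$. Hence no regularity of the standard deviation or of the trend is needed.

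### 2.2. Asymptotically Gaussian random fields

The following conditions are to hold for every fixed $A$. Limits and suprema refer to all points in $D_c^A$ and all levels in $[c-A,c+A]$, and convergence as $c\to\infty$ is uniform over these.

**(G1)** $P\{X_c(t)>z\}\sim\psi(z)$.

**(G2)** For $a>0$ and $m\ge1$, the conditional law, given $X_c(t)>z$, of
$$\{c[X_c(t+a\Delta k)-X_c(t)]:k\in\{0,\dots,m\}^d\}$$
approaches the law of $\{W_t(ak)\}$ in the bounded Lipschitz metric.

**(G3)** For every $\gamma>0$,
$$\lim_{a\to0}a^{-d}\limsup_{c\to\infty}\sup_{t,z}\frac{P\{\sup_{u\in[0,a]^d}X_c(t+\Delta u)>z+\gamma/c,\ X_c(t)\le z\}}{\psi(z)}=0.$$

**(G4)** There are $\epsilon_R=o(R^{-d})$, as $R\to\infty$, such that for each fixed $R$,
$$P\{X_c(t)>z_t\text{ for some }t\in F\}\ge(1-\epsilon_R-o(1))\sum_{t\in F}\psi(z_t)$$
uniformly over levels $z_t$ and finite sets $F$ for which $\Delta^{-1}F$ is $R$-separated.

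**Theorem 2.2.** *The approximation (2.2) holds if and only if* (G1)–(G4) *hold. Moreover, uniformly over $b\in\mathcal B_c(A)$,*

$$\Lambda_c(b)\asymp\sum_{k\in\mathbf Z^d}\psi\Big(\inf_{u\in k+[0,1)^d}b(\Delta u)\Big).\tag{2.3}$$

Condition (G4) can be checked on pairs of points at a common level. Given (G1), it is enough that

$$P\{X_c(t)>z,\ X_c(t+\Delta u)>z\}\le\psi(z)f(\|u\|),\tag{2.4}$$

where $f$ is nonincreasing and $\int_1^\infty r^{d-1}f(r)\,dr<\infty$. To see this, use Bonferroni's inequality and charge each pair to the point with the lower level. The sum of $f(\|u\|)$ over an $R$-separated set in $\{\|u\|\ge R\}$ is at most
$$R^{-d}\int_{\|y\|\ge R/2}f(2\|y\|/3)\,dy=o(R^{-d}).$$

### 2.3. Boundary crossing densities

**Corollary 2.3.** *Assume* (G1)–(G4), *and let $b=b_c\in\mathcal B_c(A)$.*

(i) *If $b$ is measurable and, for every $R$,*
$$\int\sup_{\|u\|<R}|\psi(b(t+\Delta u))-\psi(b(t))|\,dt=o\Big(\int\psi(b(t))\,dt\Big),$$
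*then $P_c(b)\sim|\Delta|^{-1}\int\psi(b(t))H(t)\,dt$.*

(ii) *If $D_c=D$ is any bounded set whose closure $\bar D$ has positive volume, then*
$$P\Big\{\sup_DX_c>c\Big\}\sim\psi(c)|\Delta|^{-1}\int_{\bar D}H(t)\,dt.$$

(iii) *If $\sigma_t^2(u)=u'M_tu$ is quadratic, then, uniformly in $b$,*
$$P_c(b)\sim\frac1{(2\pi)^{d/2}|\Delta|}\int_{U_c}(\det M_t)^{1/2}\sup_u\big\{e^{-u'M_tu/2}\psi(b(t+\Delta u))\big\}\,dt.$$

Part (i) recovers (1.1). Its hypothesis weights the edge of the domain by $\psi(b)$, and some such weighting is needed. For example, let the domain be a cube together with an isolated point, with $b=c+1$ near the cube and $b=c$ near the point. Then the right side of (1.1) is $o(\psi(c))$, although the left side is at least $(1+o(1))\psi(c)$.

Part (ii) removes Jordan measurability from Corollary 2.6 of [4]. Part (iii) treats the case $\alpha=2$, which Corollary 2.9 of [4] excludes.

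### 2.4. Discussion and related literature

Suppose that, in the setting of [4], $\sigma_t^2\in\mathcal V$ and conditions (B1), (B2), (B4) and (B5) there hold at levels $z=c+O(1)$. Then (B1) is (G1), (B4) gives (G3), and (B5) gives (2.4). Integrating (B2) over the value of $X_c(t)$ gives (G2). Replacing $\Delta_z\sim\Delta_c$ by $\Delta_c$ is harmless: by (G1) and (G3), a shift of $t$ by $o(\Delta)$ changes $\{X_c(t)>z\}$ by an event of probability $o(\psi(z))$. Conditions (C) and (B3), the moment condition in (B4), and the stretched exponential decay in (B5) are not used.

Conditions of the type (G2), (G3) and (2.4) go back to Berman [2] and Albin [1]. The kernel $\omega$ comes from the change of measure of Siegmund and Yakir [16]. The representation $H=E\sup\omega$ and the argument for identity (4.2) below are due to Dieker and Yakir [6]. They rest on the shift property of Brown–Resnick fields [9].

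For Gaussian fields, Dębicki, Hashorva and Liu [5] proved uniform approximations on single blocks. Kobelkov and Piterbarg [11] treated a unique interior maximum of the variance, assuming that the rescaled variance has a limit. Novikov [13] treated a variance with a product term. Lifshits [12] expressed the tail of the supremum of a fixed Gaussian process through the Laplace transform of that supremum.

To our knowledge, the formula valid for all boundaries and its converse are new. The main device in the proof is to randomize the position of the blocks, so that no boundary can concentrate its mass along their edges.

## 3. Sums of i.i.d. random variables with multidimensional indices and the Kolmogorov–Erdős–Feller test

Let $Y$ and $Y_k$, $k\in\mathbf Z_+^d=\{1,2,\dots\}^d$, be i.i.d. Put $S_n=\sum_{k\le n}Y_k$, $|n|=\prod_in_i$ and $Lx=\log\max(x,e)$. For $d\ge2$, Wichura [18] showed that the law of the iterated logarithm holds under

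$$EY=0,\qquad EY^2=1,\qquad E\big[Y^2(L|Y|)^{d-1}/LL|Y|\big]<\infty.\tag{3.1}$$

Give $\mathbf Z_+^d$ the metric $r(m,n)=\max_i|\log m_i-\log n_i|$. For any $\beta:\mathbf Z_+^d\to(0,\infty]$, let $K_\beta(x)\le\infty$ be the supremum of the sizes of $x^{-2}$-separated subsets of $\{n:\beta(n)\le x\}$. Define

$$\mathcal I(\beta)=\int_1^\infty K_\beta(x)e^{-x^2/2}\,dx.$$

**Theorem 3.1.** *Let $d\ge2$. Under (3.1), for every $\beta$,*

$$P\{S_n>\beta(n)|n|^{1/2}\text{ for infinitely many }n\}=\begin{cases}0,&\mathcal I(\beta)<\infty,\\1,&\mathcal I(\beta)=\infty.\end{cases}\tag{3.2}$$

*Conversely, if (3.2) holds for both $Y$ and $-Y$ and all nondecreasing $\beta$, then (3.1) holds.*

**Corollary 3.2.** *If $\beta$ is finite and nondecreasing, then $\mathcal I(\beta)$ may be replaced by*

$$J(\beta)=\sum_n\frac{e^{-\beta^2(n)/2}}{\beta(n)}\prod_{i=1}^d\min\Big\{1,\frac{\beta^2(n)}{n_i}\Big\}.$$

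Orey and Pruitt [14] gave a test for the Brownian sheet with boundaries depending on $|n|$. Entropy appears in tests for dynamical random walks [10] and in the iterated logarithm law along subsequences [17]. For $d=1$, our proof of (3.2) works if the last condition in (3.1) is replaced by $EY^2L|Y|<\infty$. With only a finite variance, the one-dimensional test has to be modified [7, 8], and we do not treat that case.

**Example 3.3.** Chan and Lai use the series $J_0=\sum|n|^{-1}\beta^{2d-1}e^{-\beta^2/2}$ for the upper class. For the lower class they use its restriction $J_\varepsilon$ to $\{\min_in_i\ge|n|^\varepsilon\}$. Take $d=2$ and
$$\beta^2(n)=2LLn_2+\lambda LLLn_2+\mu\log n_1,\qquad0\le\lambda\le5,\quad0<\mu<2.$$
Then $J_0=\infty$ and $J_\varepsilon<\infty$ for all $\varepsilon>0$, so their test does not apply. Summing first over $n_1$ gives
$$J(\beta)\asymp\sum_{n_2}\frac{(LLn_2)^{(3-\lambda-\mu)/2}}{n_2Ln_2}.$$
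Thus $\beta$ is an upper class function exactly when $\lambda+\mu>5$.

We now prepare the proof. Put $\nu=4\sqrt d$, $\ell(N)=(LLN)^{1/2}$ and $T(N)=N^{1/2}\ell(N)/(8\nu)$.

**Lemma 3.4.** *Assume (3.1) with $d\ge2$. Take finitely many weights $0<a_k\le2N^{-1/2}$ with $\sum a_k^2=1$. Let $\xi_k$ be a function of $Y_k$ such that*
$$|\xi_k|\le\min\{a_k|Y_k|,\ \ell(N)/(4\nu)\},\qquad\xi_k=a_kY_k\ \text{ if }a_k|Y_k|\le1.$$
*Put $V=\sum\xi_k$. Then for all large $N$, $1\le x\le\nu\ell(N)$ and $y\ge0$,*
$$|EV|\le1/x,\qquad P\{V>x\}\ge\psi(x)/C,\qquad P\{V>x+y/x\}\le C\psi(x)e^{-y}.$$
*The constants depend only on $d$ and the law of $Y$.*

**Proof.** By (3.1), $\tau(y):=EY^2\mathbf 1_{\{|Y|>y\}}=O(LLy/Ly)$. The assumptions give
$$|E\xi_k|+|E\xi_k^2-a_k^2|\le3a_k^2\tau(\sqrt N/2),\qquad E|\xi_k|^3\le a_k^2\{2N^{-1/4}+\ell(N)\tau(N^{1/4})\}.$$
Both bounds are $O(a_k^2(LN)^{-2/3})$, which proves the first assertion.

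Also $e^{x|\xi_k|}\le(LN)^{1/4}$. Put $\zeta=(LN)^{-1/3}$. Taylor's formula gives
$$Ee^{x\xi_k}=1+a_k^2\{x^2/2+O(\zeta)\},\qquad E\xi_ke^{x\xi_k}=a_k^2\{x+O(\zeta)\},$$
$$E\xi_k^2e^{x\xi_k}=a_k^2\{1+O(\zeta)\},\qquad E|\xi_k|^3e^{x\xi_k}=O(a_k^2\zeta).$$
Since $a_k^2\le4/N$, it follows that $Ee^{xV}\sim e^{x^2/2}$.

Under the law $\tilde P$ with density proportional to $e^{xV}$, the $\xi_k$ remain independent. Their sum has mean $x+O(\zeta)$ and variance $1+O(\zeta)$, and their third absolute moments sum to $O(\zeta)$. By the Berry–Esseen theorem, the distribution function of $V-x$ is within $O(\zeta)=o(1/x)$ of the standard normal one. Hence $V-x$ lies in any given interval of length $1/x$ with $\tilde P$-probability at most $C/x$, and in $(0,1/x]$ with probability at least $1/(Cx)$. The remaining assertions follow from
$$P\{V>x+y/x\}=(1+o(1))e^{-x^2/2}\,\tilde E\big[e^{-x(V-x)};\,V-x>y/x\big].\qquad\square$$

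**Proof of Theorem 3.1.** We have $\#\{n:|n|\le N\}\asymp N(LN)^{d-1}$. So, for any $C$, the last condition in (3.1) is equivalent to

$$\sum_nP\{|Y|>C(|n|LL|n|)^{1/2}\}<\infty.\tag{3.3}$$

Assume (3.1), and define
$$V_n=|n|^{-1/2}\sum_{k\le n}Y_k\mathbf 1_{\{|Y_k|\le T(|n|)\}}.$$
By (3.3), almost surely no summand of $V_n$ is truncated once $|n|$ is large. Lemma 3.4 applies to $V_n$ with $N=|n|$.

Since $K_\beta$ is nondecreasing, $\mathcal I(\beta)<\infty$ if and only if $\sum_jK_\beta(\sqrt j)\psi(\sqrt j)<\infty$. For $\beta_0(n)=(3d\,LL|n|)^{1/2}$ we have $K_{\beta_0}(x)\le Cx^{2d}e^{x^2/3}$, so $\mathcal I(\beta_0)<\infty$.

*Convergence.* Let $\mathcal I(\beta)<\infty$. Replacing $\beta$ by $\min(\beta,\beta_0)$, we may assume $\beta\le\beta_0$. The finite set $\{j-1<\beta^2\le j\}$ is covered by at most $K_\beta(\sqrt j)$ balls of radius $1/j$ centered in it.

Fix such a ball, with $j$ large. Let $n^+$ be its largest lattice point and put $N=|n^+|$. For $m\le n^+$ define
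$$Z_m=N^{-1/2}\sum_{k\le m}Y_k\mathbf 1_{\{|Y_k|\le T(N)\}},\qquad x=\sqrt j-(d+4)/\sqrt j.$$
Every $m$ in the ball has $|m|\ge Ne^{-2d/j}$. When nothing is truncated, $S_m>\sqrt{(j-1)|m|}$ therefore implies $Z_m>x+3/\sqrt j$. Also $|EZ_m|\le|EV_{n^+}|\le1/\sqrt j$.

Cairoli's inequality [3], which is Doob's $L^2$ inequality applied in each coordinate, gives
$$E\max_{m\le n^+}(Z_m-EZ_m-s)_+^2\le4^dE(Z_{n^+}-EZ_{n^+}-s)_+^2$$
for every real $s$. Taking $s=x+1/\sqrt j$ and using Lemma 3.4,
$$P\Big\{\max_{m\le n^+}Z_m>x+3/\sqrt j\Big\}\le4^dj\,E(V_{n^+}-x)_+^2\le C\psi(\sqrt j).$$
These bounds are summable over all the balls. The Borel–Cantelli lemma gives the first case of (3.2).

*Divergence.* Let $\mathcal I(\beta)=\infty$. Since $\mathcal I(\beta_0)<\infty$, there are finite $(1/j)$-separated sets
$$F_j\subset\{n:\beta^2(n)\le j\le\beta_0^2(n)\}$$
with $\sum_j\#F_j\,\psi(\sqrt j)=\infty$. Put $x_j=\sqrt{j+4}$ and $A_{n,j}=\{V_n>x_j\}$ for $n\in F_j$. For large $j$, Lemma 3.4 gives $P(A_{n,j})\asymp\psi(x_j)\asymp\psi(\sqrt j)$.

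Fix $n\in F_j$, and let $n'\in F_{j'}$ with $j'\ge j$. Write $r=r(n,n')$ and
$$\rho=\frac{|n\wedge n'|}{(|n||n'|)^{1/2}}\le e^{-r/2}.$$
At most $(2sj'+1)^d$ points of $F_{j'}$ lie within distance $s$ of $n$.

Suppose first that $r\le4j'$. Then $\log|n|-\log|n'|=O(LL|n'|)$, so $\ell(|n|)\sim\ell(|n'|)$. Lemma 3.4 therefore applies to $(V_n+V_{n'})/\sqrt{2+2\rho}$, with $N=\min(|n|,|n'|)$, at the level $w=(x_j+x_{j'})/\sqrt{2+2\rho}$. We have
$$w^2-x_j^2\ge(j'-j)/4+j'(1-\rho)/8,\qquad1-\rho\ge\min(r,1)/3.$$
Consequently
$$P(A_{n,j}\cap A_{n',j'})\le C\psi(x_j)\exp\{-(j'-j)/8-j'\min(r,1)/48\}.$$
The sum over all such $(n',j')$ is at most $C\psi(x_j)$.

Suppose next that $r>4j'$. Let $m$ be whichever of $n,n'$ has the larger product, and let $x\in\{x_j,x_{j'}\}$ be its level. Write $V_m=V^\circ+V^*$, where $V^\circ$ contains the terms with $k\le n\wedge n'$. Then $V^*$ is independent of the other event. Lemma 3.4, applied to $(1-|n\wedge n'|/|m|)^{-1/2}V^*$, gives $P\{V^*>x-1/x\}\le C\psi(x)$.

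The truncated summands have mean at most $1/T(|m|)\le|m|^{-1/2}$ in absolute value. Hence $E(V^\circ)^2\le2|n\wedge n'|/|m|\le2\rho$. By Chebyshev's inequality,
$$P(A_{n,j}\cap A_{n',j'})\le C\psi(x_j)\psi(x_{j'})+Cj'e^{-r/2}.$$
The last term, summed over all such $(n',j')$, is at most $Ce^{-j}\le C\psi(x_j)$.

Now take finitely many of the events, all with $j\ge j_0$, whose probabilities have sum $s\ge1$. The number that occur has mean $s$ and second moment at most $C(s+s^2)$. By the Cauchy–Schwarz inequality it is positive with probability at least $1/C$, however large $j_0$ is. Therefore
$$\limsup_{j\to\infty}\max_{n\in F_j}\sqrt j\,\big(|n|^{-1/2}S_n-\sqrt j\big)\ge1$$
has positive probability. Because $j\le\beta_0^2(n)$ on $F_j$, changing finitely many $Y_k$ does not affect this event. Kolmogorov's zero–one law gives the second case of (3.2).

*Converse.* Apply (3.2) with $\beta_0$ to $Y$ and $-Y$. Almost surely $|S_n|\le\beta_0(n)|n|^{1/2}$ for all but finitely many $n$. Each $Y_n$ is a signed sum of at most $2^d$ values $S_m$ with $m\le n$, so the second Borel–Cantelli lemma gives (3.3). The strong law along a coordinate axis gives $EY=0$.

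Finally, $\mathcal I(\lambda(2d\,LL|n|)^{1/2})$ is finite for $\lambda>1$ and infinite for $\lambda<1$. This excludes $Y=0$. Comparison with (3.2) for $Y/(EY^2)^{1/2}$ then gives $EY^2=1$. $\square$

**Proof of Corollary 3.2.** For $x\ge1$ put $w_x(n)=\prod_i\min(1,x^2/n_i)$. Every ball of radius $x^{-2}$ has $w_x$-mass at most $C$. The box
$$\{m\le n:r(m,n)<x^{-2}\}$$
has mass at least $1/C$. These boxes are disjoint as $n$ runs over an $x^{-2}$-separated set. By monotonicity, they lie in $\{\beta\le x\}$ whenever $n$ does. Hence
$$K_\beta(x)\asymp\sum_{n:\beta(n)\le x}w_x(n).$$
Multiply by $e^{-x^2/2}$ and integrate term by term. Since $\inf\beta>0$, this gives $\mathcal I(\beta)\asymp J(\beta)$. $\square$

## 4. Proofs of Theorems 2.1 and 2.2 and Corollary 2.3

We use a standard consequence of Dudley's entropy bound and the Borell–TIS inequality. Let a continuous centered Gaussian field on a cube of side $a\le2$ have increment variances at most $C\|u-v\|^\eta$. Then its oscillation $O$ satisfies

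$$P\{O>y\}\le C'\exp\{-y^2/(C'a^\eta)\}.\tag{4.1}$$

Let $J_k=k+[-1,1]^d$ and $Q_k=k+[0,1)^d$ for $k\in\mathbf Z^d$.

**Lemma 4.1.** (i) *We have $m_k:=\sup_{\mathcal V}E\sup_{J_k}\omega\le C\exp(-\|k\|^\eta/C)$.*

(ii) *For every $R$, the law of $\omega$ in $C([-R,R]^d)$ is a uniformly continuous function of $\sigma^2\in\mathcal V$ in the $L^1$ Wasserstein metric.*

(iii) *For bounded $p\ge0$ with bounded support,*
$$\int E\sup_u\omega(u)p(x+u)\,dx=E\sup_ue^{W(u)}p(u).\tag{4.2}$$

**Proof.** Let $O_k$ be the oscillation of $W$ on $J_k$. By subadditivity, that of $\sigma^2$ is at most $C(1+\sigma(k))$. So (4.1) gives $Ee^{\lambda O_k}\le C_\lambda e^{C\lambda\sigma(k)}$.

Restricting the denominator of $\omega$ to $J_k$ or to $J_0$ gives
$$\sup_{J_k}\omega\le\min\{e^{O_k},\ e^{W(k)+O_k+O_0}\}\le e^{W(k)/2+O_k+O_0}.$$
By Hölder's inequality, the last expression has mean at most
$$(Ee^{3W(k)/4})^{2/3}(Ee^{3(O_k+O_0)})^{1/3}\le Ce^{-\sigma^2(k)/16+C\sigma(k)}.$$
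This proves (i). The same estimate bounds $E\sup_{J_k}e^{W/2}$. Hence $\int e^W<\infty$ almost surely, and $\int_{\|u\|>R}e^W\to0$ in probability as $R\to\infty$, uniformly on $\mathcal V$.

If $\sigma_n^2\to\sigma^2$ in $\mathcal V$, then $W_n\Rightarrow W$ in $C(\mathbf R^d)$, and therefore $\omega_n\Rightarrow\omega$. The bound $\sup_{J_k}\omega\le e^{O_k}$ gives uniform integrability. Compactness of $\mathcal V$ now proves (ii).

Under the measure $e^{W(x)}dP$, the field $W(\cdot)-W(x)$ is Gaussian with the mean and covariance of $W(\cdot-x)$. Thus
$$E\Big[e^{W(x)}\sup_y\omega(y)p(y)\Big]=E\sup_y\omega(y-x)p(y).$$
Integration over $x$ proves (iii). $\square$

From now on we use the coordinate $x=\Delta^{-1}t$, keep the same letters for the rescaled objects, and drop the subscript $c$. For $p=\psi\circ b$, write
$$\Lambda(p)=\int_UE\sup_u\omega_x(u)p(x+u)\,dx,\qquad\Sigma(p)=\sum_k\sup_{Q_k}p.$$
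Let $\Lambda^R$ be defined in the same way, with the supremum restricted to $\|u\|<R$.

Both $\Lambda$ and $\Lambda^R$ are monotone and subadditive. The functional $\Lambda^R$ is additive over supports at mutual distances at least $2R$. For large $c$, $U$ contains any fixed neighborhood of the support of $p$. Also, $\sigma_x^2$ varies by $o(1)$ over bounded distances. Put $\mu_R=\sum_{\|k\|\ge R-1}m_k$, which decays faster than any power of $R$.

**Lemma 4.2.** *We have $\Lambda(p)\asymp\Sigma(p)$ and $0\le\Lambda(p)-\Lambda^R(p)\le\mu_R\Sigma(p)$. If $p$ is supported in $x_0+[0,K]^d$ with $K$ fixed, then, uniformly in $p$,*

$$\Lambda(p)=E\sup_ue^{W_{x_0}(u)}p(x_0+u)+o(\sup p).\tag{4.3}$$

**Proof.** If $x\in Q_j$ and $x+u\in Q_{j+k}$, then $u\in J_k$. So the integrand of $\Lambda$ on $Q_j$ is at most $\sum_km_k\sup_{Q_{j+k}}p$. This gives both upper bounds. The integrand is also at least $E\min_{J_0}\omega_x\cdot\sup_{Q_j}p$, and $\inf_{\mathcal V}E\min_{J_0}\omega>0$ by Lemma 4.1(ii).

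For (4.3), first replace $\Lambda$ by $\Lambda^R$. The supremum in its integrand is a functional of $\omega_x|_{[-R,R]^d}$ with Lipschitz constant $\sup p$. By Lemma 4.1(ii), replacing $\omega_x$ by $\omega_{x_0}$ costs $o(\sup p)$. Let $R\to\infty$ and apply (4.2). $\square$

This proves (2.3).

**Lemma 4.3.** *Conditions* (G1) *and* (G2) *together are equivalent to the following statement. For all $A,a,m$, uniformly over $x\in D^A$ and $z_k\in[c-A,c+A]\cup\{\infty\}$, $k\in\{0,\dots,m\}^d$,*

$$P\Big(\bigcup_k\{X(x+ak)>z_k\}\Big)=E\max_ke^{W_x(ak)}\psi(z_k)+o\big(\max_k\psi(z_k)\big).\tag{4.4}$$

**Proof.** By compactness it suffices to argue along sequences on which $\sigma_x^2$ converges. Call the limiting field $W$. For a level $z$, put $\xi_k=c[X(x+ak)-z]$. Let $\mathcal E$ be a standard exponential variable independent of $W$.

Assume (G1) and (G2), and take $z=\min_kz_k<\infty$. We may suppose that $c(z_k-z)\to y_k\in[0,\infty]$, so that $\psi(z_k)/\psi(z)\to e^{-y_k}$. Apply both conditions at the levels $z+y/c$. They show that, given $\xi_0>-M$, the vector $(\xi_k)$ converges in law to $(\mathcal E-M+W(ak))$. Hence the part of the union on which $\xi_0>-M$ has probability
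$$\psi(z)\Big[E\min\Big\{e^M,\max_ke^{W(ak)-y_k}\Big\}+o(1)\Big].$$
The same computation for a single $k$, subtracted from (G1), gives
$$P\{\xi_k>0,\ \xi_0\le-M\}/\psi(z)\to1-E\min\{e^M,e^{W(ak)}\}.$$
The limit tends to $0$ as $M\to\infty$, because $Ee^{W(ak)}=1$. This proves (4.4).

Conversely, (4.4) with one finite level gives (G1). Subtracting the version of (4.4) with $z_0=\infty$ from the full version gives, for $y_0\ge0$ and real $y_k$,
$$\frac{P\{\xi_0>y_0,\ \xi_k\le y_k\ \forall k\ne0\}}{\psi(z)}\to E\Big(e^{-y_0}-\max_{k\ne0}e^{W(ak)-y_k}\Big)_+.$$
The limit equals $P\{\mathcal E>y_0,\ \mathcal E+W(ak)\le y_k\ \forall k\ne0\}$. This yields (G2). $\square$

**Proof of Theorem 2.2.** *Sufficiency.* By Lemma 4.2, we must show that $P(b)-\Lambda(p)=o(\Sigma(p))$ uniformly over $b\in\mathcal B_c(A)$. Note that $\Sigma(p)\ge\psi(c+A)$.

*Step 1: removal of high levels.* For each fixed $A'$, (G1) and (G3) give $P\{\sup_{Q_k}X>c+A'\}\le C\psi(c+A')$ for the cubes meeting $D^A$. There are at most $e^{Mc}$ such cubes, with $M$ independent of $A'$. Take $A'=A+M+1$. The part of the boundary above $c+A'$ then contributes $o(\psi(c+A))$ to both $P$ and $\Lambda$. After enlarging $A$, we may assume that all finite values of $b$ lie in $[c-A,c+A]$.

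*Step 2: reduction to a grid.* Let $1/a$ be an integer and $0<\gamma\le1$. For $j\in a\mathbf Z^d$, put $q_j=j+[0,a)^d$ and $z_j=\inf_{q_j}b$. Then $\sum_j\psi(z_j)\le a^{-d}\Sigma(p)$. Define boundaries $b^\pm$, infinite off the grid, by
$$b^-(j)=z_j-\gamma/c,\qquad b^+(j+a\mathbf 1)=z_j+2\gamma/c.$$

If $b$ is crossed but $b^-$ is not, the event in (G3) occurs at some $(j,z_j-\gamma/c)$. For the other direction, choose $s_j\in q_j$ with $b(s_j)\le z_j+\gamma/c$. If $b^+$ is crossed but $b$ is not, that event occurs at some $(s_j,z_j+\gamma/c)$, because $j+a\mathbf 1\in s_j+[0,a]^d$. Therefore
$$P(b^+)-(\theta_{a,\gamma}+o(1))\Sigma(p)\le P(b)\le P(b^-)+(\theta_{a,\gamma}+o(1))\Sigma(p),$$
where $\theta_{a,\gamma}\to0$ as $a\to0$ for fixed $\gamma$.

Next define
$$m_k(a)=\sup_{\mathcal V}E\sup\{|\omega(u)-\omega(v)|:u,v\in J_k,\ \|u-v\|\le a\}\le m_k.$$
By Lemma 4.1(ii) and Dini's theorem, $m_k(a)\to0$ as $a\to0$. Hence $\sum_km_k(a)\to0$. The argument of Lemma 4.2 gives
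$$|\Lambda(\psi\circ b^\pm)-\Lambda(p)|\le C\Big(\gamma+\sum_km_k(a)\Big)\Sigma(p),\qquad\Sigma(\psi\circ b^\pm)\le C\Sigma(p).$$

Letting $c\to\infty$, then $a\to0$, then $\gamma\to0$, we see that it suffices to treat boundaries that are finite only on a fixed grid $a\mathbf Z^d$. For such a boundary put $p_j=p(j)$ and $S=\sum_jp_j\asymp\Sigma(p)$. Constants may now depend on $a$.

*Step 3: randomly placed blocks.* Fix integers $K>R$. Partition the grid into blocks $B=\vartheta+Kk+[0,K)^d$, $k\in\mathbf Z^d$, where $\vartheta$ is uniform on $a\mathbf Z^d\cap[0,K)^d$ and independent of $X$. Let $p_B=p\mathbf 1_B$ and $I=\{j:X(j)>b(j)\}$. Let $N$ be the number of blocks meeting $I$. For each $\vartheta$, (4.3) and (4.4) give

$$P(b)+E(N-1)_+=EN=\sum_B\Lambda(p_B)+o(S).\tag{4.5}$$

Subadditivity gives $\Lambda(p)\le\sum_B\Lambda(p_B)$. For the reverse bound, replace $\Lambda$ by $\Lambda^R$ and delete the points within $2R$ of the complement of their block. On the remaining points $\Lambda^R$ is additive over blocks. A given point is deleted with probability at most $CR/K$. Thus

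$$0\le E_\vartheta\sum_B\Lambda(p_B)-\Lambda(p)\le C(\mu_R+R/K)S.\tag{4.6}$$

*Step 4: crossings in several blocks.* Call distinct blocks adjacent if their closures touch. Let $N'$ count the pairs of points of $I$ that lie in adjacent blocks. For $\|i-j\|\le2K$ and $x=i\wedge j$, (4.4) gives
$$\begin{aligned}P\{i,j\in I\}&=E\min\{p_ie^{W_x(i-x)},\ p_je^{W_x(j-x)}\}+o(p_i+p_j)\\&\le(p_i+p_j)\{e^{-\sigma_x^2(i-j)/8}+o(1)\}.\end{aligned}$$
Here the minimum was bounded by the geometric mean. The points $i,j$ fall in different blocks with probability at most $d\|i-j\|/K$. Hence

$$E_\vartheta EN'\le(C/K+o(1))S.\tag{4.7}$$

To handle nonadjacent blocks, fix $\vartheta$ and construct a random set $F$ independently of $X$. Mark each block independently with probability $1/2$. Retain the marked blocks that have no marked neighbor. From each retained block choose one of its $h=(K/a)^d$ points uniformly. Let $F$ consist of the chosen points at which $b$ is finite. Then $F$ is $K$-separated and $E_F\sum_{j\in F}p_j\le S/h$.

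Given $I\ne\varnothing$, fix a block $B_0$ meeting $I$. At least $N-1-N'$ other blocks meet $I$ and are not adjacent to $B_0$. For each of them, the probability that both it and $B_0$ supply a point of $I\cap F$ is at least $4^{-3^d}h^{-2}$. Consequently
$$(N-1)_+\le N'+Ch^2E_F\big(\#(I\cap F)-1\big)_+.$$
For fixed $F$, (G1) and (G4) give
$$E\big(\#(I\cap F)-1\big)_+=\sum_{j\in F}P\{j\in I\}-P\{I\cap F\ne\varnothing\}\le(\epsilon_K+o(1))\sum_{j\in F}p_j.$$
Therefore $E(N-1)_+\le EN'+(CK^d\epsilon_K+o(1))S$. Combining this with (4.5)–(4.7),
$$|P(b)-\Lambda(p)|\le C\{\mu_R+R/K+K^d\epsilon_K+o(1)\}S.$$
Let $c\to\infty$, then $K\to\infty$, then $R\to\infty$. This proves (2.2).

*Necessity.* Assume (2.2). Together with (4.3) it gives (4.4), and hence (G1) and (G2).

Take $b=z$ at $x$, $b=z+\gamma/c$ on the rest of $x+[0,a]^d$, and $b=\infty$ elsewhere. The probability in (G3) equals $P(b)-P\{X(x)>z\}$. By (4.3) this is
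$$\psi(z)\Big\{E\big(e^{\sup_{[0,a]^d}W_x-\gamma}-1\big)_++o(1)\Big\}.$$
By (4.1), the expectation is $o(a^d)$ uniformly on $\mathcal V$. This proves (G3).

Finally, let $p$ be supported on an $R$-separated finite set $F$. Since $\int\omega=1$, Lemma 4.1 gives
$$\Lambda(p)\ge\Lambda^{R/2}(p)=\sum_{j\in F}p(j)\int_{\|u\|<R/2}E\omega_{j-u}(u)\,du\ge(1-\mu_{R/2}-o(1))\sum_{j\in F}p(j).$$
Thus (G4) holds with $\epsilon_R=\mu_{R/2}$. $\square$

**Proof of Corollary 2.3.** (i) The hypothesis gives $\Sigma(p)=O(\int p)$ and, for fixed $R$,
$$\Lambda^R(p)=\int p(x)\,E\sup_{\|u\|<R}\omega_x(u)\,dx+o\Big(\int p\Big).$$
Let $R\to\infty$ and use Lemmas 4.1 and 4.2, noting that $H$ is bounded below.

(ii) Return to the original coordinates. By continuity of $\omega$, the integrand of (2.1) is
$$\psi(c)\,E\sup\{\omega_t(u):t+\Delta u\in\bar D\}.$$
The expectation is at most $H(t)$, and it tends to $0$ for $t\notin\bar D$. This gives the upper bound by dominated convergence. For each fixed $u$, continuity of translation in $L^1$ gives $v\{t\in\bar D:t+\Delta u\notin\bar D\}\to0$. For the lower bound, restrict $u$ to a finite set, let $c\to\infty$, and then increase the finite set to a dense one.

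(iii) For $\sigma^2(u)=u'Mu$ we have $W(u)=Z'Mu-u'Mu/2$ with $Z\sim N(0,M^{-1})$. Hence $\omega(u)=\omega^0(u-Z)$, where $\omega^0$ is the density of $Z$. The left side of (4.2) is unchanged when $\omega$ is replaced by $\omega^0$. The other parts of Lemma 4.1 hold for $\omega^0$ by inspection. The proof of Theorem 2.2 uses $\omega$ only through that lemma, positivity and $\int\omega=1$, so it applies to $\omega^0$. $\square$

**Proof of Theorem 2.1.** Condition (G1) is Mills' ratio. In the original coordinates, write
$$X_c(t+\Delta u)=\rho_c(t,t+\Delta u)X_c(t)+G_c(u)/c,$$
where $G_c$ is centered Gaussian and independent of $X_c(t)$. Its covariance approaches
$$\{\sigma_t^2(u)+\sigma_t^2(v)-\sigma_t^2(u-v)\}/2.$$
Also,
$$c[X_c(t+\Delta u)-X_c(t)]=G_c(u)-\Gamma_c(t,u)X_c(t)/(2c).$$
Given $X_c(t)>z$, the ratio $X_c(t)/c$ tends to $1$ in probability. This proves (G2).

Let $M=\sup_{[0,a]^d}G_c$, to which (4.1) applies. On this cube $0\le\rho_c\le1$ for large $c$. So the event in (G3) requires $M>\gamma$ and $X_c(t)_+>z-M/c$. The standard normal tail $\bar\Phi$ satisfies $\bar\Phi(z-s)\le e^{(z+1)s}\psi(z)$ for $s\ge0$. The event therefore has probability at most
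$$2E[\bar\Phi(z-M/c);M>\gamma]\le2\psi(z)E[e^{2M};M>\gamma].$$
The last expectation is $o(a^d)$ uniformly, which proves (G3).

Finally, with $\rho=\rho_c(t,t+\Delta u)$, considering the sum of the two variables gives
$$P\{X_c(t)>z,\ X_c(t+\Delta u)>z\}\le\bar\Phi\big(z\sqrt{2/(1+\rho)}\big)\le\psi(z)e^{-\Gamma_c(t,u)/9}.$$
Thus (2.4) holds with $f(r)=\exp\{-(\log r)^2/(9\kappa)\}$ for $r\ge1$, and Theorem 2.2 applies. $\square$
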